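\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}

\title{Short Proofs of the Tight Bounds for Incremental and Dynamic Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A retrieval data structure stores a $v$-bit value for each of $n$ keys and may answer arbitrarily on all other keys. Kuszmaul, Putterman, Xu, Zhou, and Zhou determined how much space beyond $nv$ bits this takes over a polynomial universe. With insertions only, the answer falls from $\Theta(n\log\log n)$ to $\Theta(n)$ as $v$ approaches $\log n$; with deletions, it does not fall. We give short proofs of these results. The upper bound stores two prefixes of a single hash value per key. The two lower bounds follow from one application of the chain rule for mutual information. The proofs also extend to small universes and identify the leading constant.
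\end{abstract}

\section{Introduction}

Let $K$ be a set of at most $n$ keys from a universe $\U$ of size $U$, and let each key carry a value of $v\ge1$ bits. A \emph{retrieval data structure} answers $\texttt{Query}(x)$ with the value of $x$ when $x\in K$, and with anything it likes otherwise. Starting from $K=\varnothing$, the user can change the contents in three ways:
\begin{enumerate}
\item $\texttt{Insert}(x,y)$ adds a key $x\notin K$ with value $y$, provided that $|K|<n$.
\item $\texttt{Update}(x,y)$ changes the value of a key $x\in K$ to $y$.
\item $\texttt{Delete}(x)$ removes a key $x\in K$.
\end{enumerate}
The data structure is \emph{incremental} if it allows the first two, and \emph{dynamic} if it allows all three. It may be randomized, but it must always be correct. It has \emph{expected size} $S$ if, after any fixed legal sequence of operations, its memory holds at most $S$ bits in expectation. Its \emph{redundancy} is $R=S-nv$.

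Following Chazelle et al.~\cite{CKRT04}, Mortensen, Pagh, and P\v{a}tra\c{s}cu~\cite{MPP05} gave a lower bound of $\Omega(nv+n\log\log(U/n))$ on the size. Demaine et al.~\cite{DHPP06} achieved redundancy $O(n\log\log n)$ in the dynamic setting for $U=\poly(n)$ and $v\le\log n$. Kuszmaul and Walzer~\cite{KW24} showed that updates alone force $R=\Omega(n)$, and Hu et al.~\cite{HKLZ26} recently found the sharp constant in that bound for $v=\omega(1)$. The results that concern us are due to Kuszmaul, Putterman, Xu, Zhou, and Zhou~\cite{KPX25}. For incremental retrieval they proved that the optimal redundancy is
\[
\Theta\Bigl(n+n\max\Bigl\{0,\ \log\frac{\log n}{v}\Bigr\}\Bigr),
\]
where the upper bound assumes $U=\poly(n)$ and the lower bound assumes $U\ge n^3$. For dynamic retrieval with $U\ge n^3$ they proved $R=\Omega(n\log\log n)$, whatever $v$ is.

\paragraph{Our results.}
We reprove these bounds in a slightly sharper form. Logarithms are binary. Throughout, we assume $16n\le U\le 2^n$ and write
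\[
L=\log(U/n),\qquad s=\max\{0,\ \log(L/v)\}.
\]

\begin{theorem}\label{thm:upper}
There is an incremental retrieval data structure of expected size $nv+ns+O(n)$.
\end{theorem}

\begin{theorem}\label{thm:inc}
Every incremental retrieval data structure has $R\ge n/30$. If $s\ge4$, it also has $R\ge n(s-2\log s-8)$. In particular, $R=\Omega(n+ns)$.
\end{theorem}

\begin{theorem}\label{thm:dyn}
If $L\ge16$, every dynamic retrieval data structure has $R\ge n(\log L-2\log\log L-8)$.
\end{theorem}

A data structure for one universe also serves every smaller one. These theorems therefore contain Theorems 1.1--1.3 of~\cite{KPX25}: enlarge the universe to $16n$ keys if the upper bound requires it, and restrict it to $n^3$ keys for the lower bounds. The three proofs use no outside results beyond basic properties of entropy. We also recover the constant-time version of the upper bound (Theorem~\ref{thm:fast}), using two classical forms of perfect hashing.

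\paragraph{Relation to earlier proofs.}
Our upper bound starts from the observation of~\cite{KPX25} that space reserved for future values can hold fingerprints in the meantime. That paper shrinks the fingerprints in $O(\log^* n)$ rounds, each of which searches for a new collision-free hash function. We simply cut bits off the end, and keep the keys apart with short labels that never change. This removes the search, the rounds, and the case distinctions on $v$. Variable-length hash prefixes have been used to separate keys in filters and dictionaries~\cite{BFG18,BE19}, and fingerprints that get shorter over time appear in expandable filters~\cite{PSW13,DBRP23}.

Our lower bounds use the plausible sets of~\cite{MPP05} and, up to small changes, the hard distributions of~\cite{KPX25}. The idea in~\cite{MPP05} is that a new key which lands in a plausible set is the only key there whose answer changes. To justify this one replays the insertions after a different history, which is legal only if that history avoids the new keys. In~\cite{KPX25} this issue is handled by a second notion, feasibility, and by counting the keys that fail it; that count is the reason for assuming $U\ge n^3$. We instead define plausibility conditionally on a prefix of the old keys and a suffix of the new ones, so that every replay is legal. This style of conditioning is borrowed from direct-sum arguments in information complexity~\cite{BR11}. The same set-up yields the $\Omega(n)$ term, which~\cite{KPX25} imports from~\cite{KW24}.

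\section{Upper Bounds for Incremental Retrieval}

\paragraph{Technical overview.}
Hash the keys to about $n$ buckets. A new key usually differs from the older keys in its bucket within the next $O(1)$ bits of its hash. We record those bits as its \emph{label}, and labels are all that queries need. To \emph{choose} the label, however, we must know something about the older keys, so each key also keeps a $t$-bit \emph{fingerprint}. With probability at most $2^{-t}$ the fingerprints are too short to help, and the new key takes a label of about $L$ bits.

While $k$ insertions remain, there are $kv$ unused bits, so we can afford $t\approx s+kv/n$. The long labels then cost about $\sum_k L\,2^{-s-kv/n}=O(n)$ bits in total.

\subsection{Time-Inefficient Construction}\label{sec:basic}

Let $w=\lceil\log U\rceil$ and $d=\lceil\log n\rceil$. View keys as elements of the field $\mathbb F_{2^w}$, written as $w$-bit strings, and choose a uniformly random nonzero element $c$. The first $d$ bits of $cx$ are the \emph{bucket} of $x$. The other $w-d\le 2L$ bits are its \emph{remainder} $\rho(x)$. Distinct keys in one bucket have distinct remainders. For $x\ne x'$, the difference $cx-cx'$ is uniform among nonzero strings. Hence, for any key $x$ and any $n$ or fewer other keys,
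\begin{equation}\label{eq:hash}
\Pr[\text{one of them shares the bucket and the first $\ell$ remainder bits of $x$}]\le n2^{-d-\ell}\le2^{-\ell}.
\end{equation}

Each bucket holds a list, in order of insertion, with one entry $(\text{label},\text{fingerprint},\text{value})$ per key. When $i$ keys are present, the fingerprint of $x$ consists of the first
\[
t_i=\lceil s\rceil+\lfloor (n-i)v/n\rfloor
\]
bits of $\rho(x)$, or of all of $\rho(x)$ if it is shorter. The operations are as follows.
\begin{enumerate}
\item To insert the $i$th key $x$, first cut all fingerprints down to $t_i$ bits. The label of $x$ is the shortest prefix of its fingerprint that is not a prefix of any fingerprint already in its bucket. If there is no such prefix, the label is all of $\rho(x)$. Append the entry of $x$ to the list.
\item To query or update $x$, use the \emph{last} entry in its bucket whose label is a prefix of $\rho(x)$.
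\end{enumerate}

\begin{claim}\label{clm:correct}
A query or update of a key $x\in K$ finds the entry of $x$.
\end{claim}
\begin{proof}
The label of $x$ is a prefix of $\rho(x)$. A later label in the same bucket is either the whole remainder of another key, or a string chosen to differ from the equally long prefix of the fingerprint of $x$. Neither is a prefix of $\rho(x)$.
\end{proof}

\begin{claim}\label{clm:labels}
The expected total length of the labels is $O(n)$.
\end{claim}
\begin{proof}
By~\eqref{eq:hash}, the label of the $i$th key has expected length at most $\sum_{\ell\ge0}2^{-\ell}+2L\cdot2^{-t_i}$. The quantity $\lfloor kv/n\rfloor$ takes each value for at most $n/v+1$ integers $k$, and $L2^{-s}=\min\{v,L\}$. The expected total is therefore at most
\[
2n+2L2^{-s}\sum_{k\ge0}2^{-\lfloor kv/n\rfloor}\le 2n+4\min\{v,L\}\,(n/v+1)\le 6n+4L=O(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
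Write down $c$, the list lengths in unary, and then the entries, with each label preceded by its length in unary. The list lengths determine $i$ and hence $t_i$, so this string can be parsed. Values and fingerprints take at most
\[
iv+nt_i\le iv+n\lceil s\rceil+(n-i)v=nv+n\lceil s\rceil
\]
bits. By Claim~\ref{clm:labels}, everything else takes $O(n)$ bits in expectation.
\end{proof}

\begin{remark}\label{rem:delete}
Suppose we fix $t_i=\lceil\log L\rceil$ for all $i$. Then a key can be deleted by removing its entry, and every label has expected length $O(1)$. This gives a dynamic data structure with $R\le n\log L+O(n)$, so the leading constant in Theorem~\ref{thm:dyn} is also optimal.
\end{remark}

\subsection{Improved Efficiency via Batching}

This subsection is not needed for Theorems~\ref{thm:upper}--\ref{thm:dyn}. Its purpose is to recover the running times of~\cite{KPX25}, without the linear probing and tiny pointers used there. As in that paper, we may leave $v<\log^{0.99}n$ to the constant-time data structure of~\cite{DHPP06}.

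\begin{theorem}\label{thm:fast}
Let $U=\poly(n)$ and $\log^{0.99}n\le v=O(\log n)$, and put $t=1+\max\{0,\lceil\log(\log(n)/v)\rceil\}$. On a RAM with $\Theta(\log n)$-bit words, there is an incremental retrieval data structure of expected size $nv+O(nt)$, scratch space included. After $o(n)$ preprocessing time, queries and updates take $O(1)$ worst-case time, and insertions take $O(1)$ amortized expected time.
\end{theorem}

We use two standard tools. A \emph{dictionary}~\cite{DKM94} stores $m$ keys with $O(1)$ words of data each in $O(m)$ words, with $O(1)$ worst-case lookup time and $O(1)$ amortized expected insertion time. A \emph{minimal perfect hash function}~\cite{HT01} maps a given set of $m$ keys bijectively to $[m]$. It takes $O(m+\log\log U)$ bits, is evaluated in $O(1)$ time, and is built in $O(m+\log\log U)$ expected time.\footnote{The construction can be run in as many words of scratch space: keep its memory in a dictionary, and restart it whenever it exceeds twice its expected time.}

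\paragraph{Batches.}
Write $\lambda=\log n$ and $\eps=\gamma v/\lambda$, where the constant $\gamma>0$ is chosen below and is small enough that $\eps\le1/4$. We assume $n$ is large. Let $k_0=n$. Batch $j$ consists of the next $n_j=\lceil\eps k_{j-1}\rceil$ insertions, after which $k_j=k_{j-1}-n_j$ remain. We stop forming batches once $k_j\le n/\lambda$. Then
\[
\sqrt n\le n_j\le2\eps k_{j-1},\qquad k_{j-1}/2\le k_j\le(1-\eps)^jn,
\]
and there are $O(\eps^{-1}\log\lambda)=O(\lambda^{0.02})$ batches.

New key-value pairs wait in a dictionary called the \emph{buffer}. When batch $j$ is complete we \emph{flush} it: we build a minimal perfect hash function $\phi_j$ for its keys, and move its values to an array of exactly $n_jv$ bits indexed by $\phi_j$. The at most $n/\lambda$ keys that follow the last batch stay in the buffer.

\paragraph{Finding the batch of a key.}
We record the batch of each flushed key in the lists of Section~\ref{sec:basic}, storing $j$ in place of the value, in a prefix code of $O(1+\log j)$ bits. The $j$th flush cuts the fingerprints to
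\[
\tau_j=\min\{T,\ t+\lfloor\gamma k_jv/n\rfloor\}\quad\text{bits},\qquad T=\lceil\log\lambda\rceil,
\]
and then inserts the keys of the batch. Buckets and remainders now come from a $(d+T)$-bit hash: a random polynomial of degree at most two modulo a prime $p=\poly(n)$ with $p\ge\max\{U,2^{d+T}\}$, reduced modulo $2^{d+T}$. It is $3$-wise independent and gives each output probability at most $2\cdot2^{-d-T}$, so~\eqref{eq:hash} holds for $\ell\le T$ with an extra factor of $2$.

Group the buckets into \emph{blocks} of $g=\Theta(\lambda^{1/4})$ buckets, where $g$ is a power of two. A key is an \emph{exception} if its fingerprint already occurs in its bucket, or if its block already has $M=\lceil\lambda^{3/4}\rceil$ entries. An exception gets no entry and is stored with its batch number in a second dictionary.

To query or update $x$, look in the buffer. If $x$ is absent, get its batch number $j$ from the exceptions or, failing that, from the lists, and access position $\phi_j(x)$ of array $j$. This is correct by Claim~\ref{clm:correct}.

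\begin{claim}\label{clm:lists}
The expected number of exceptions is $O(n/\lambda)$. Labels and batch numbers take $O(nt)$ bits in expectation.
\end{claim}
\begin{proof}
Let $X$ count the other keys that hash to the block of a given key. By $3$-wise independence, $\E[X(X-1)]\le4g^2$, so $\Pr[X\ge M]=O(g^2/M^2)=O(1/\lambda)$. Since $k_j\ge k/2$ for each of the $n_j$ integers $k\in(k_j,k_{j-1}]$, the expected number of repeated fingerprints is at most
\[
\sum_jn_j2^{1-\tau_j}\le\frac{2n}{\lambda}+2^{1-t}\sum_{k\ge1}2^{-\lfloor\gamma kv/(2n)\rfloor}=O\Bigl(\frac n\lambda+\frac v\lambda\cdot\frac nv\Bigr).
\]
Each label has expected length at most $\sum_{\ell\ge0}2^{1-\ell}=4$. Finally, $\log j\le\log(1/\eps)+\eps j$ and $\sum_jjn_j\le\sum_{j\ge0}k_j\le n/\eps$. Hence $\sum_jn_j\log j\le n\log(1/\eps)+n=O(nt)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
The lists of one block form a string of $O(g+M\log\lambda)=o(\lambda)$ bits. Lookup tables, built in $n^{o(1)}$ time and space, therefore let us search a block, insert into it, or cut all its fingerprints in $O(1)$ time. We concatenate the block strings. To locate them, we store the address of every $\lceil\lambda\rceil$th block and an $O(\log\lambda)$-bit offset for each of the others, which takes $o(n)$ bits. Queries and updates thus take $O(1)$ time.

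A flush radix-sorts the batch by block, writes a new copy of the concatenation in one pass over the blocks, rebuilds the dictionary of exceptions, and builds $\phi_j$ and its array. The value arrays are packed at the front of memory, followed by room for the next one. All other components lie contiguously behind them and use relative addresses. A flush builds their new versions behind the old ones and then copies them into place.

Consider the space during batch $j$ and its flush, and let $k=k_{j-1}$. The earlier arrays take $(n-k)v$ bits. The buffer, the room for new arrays, and the scratch space for sorting and for $\phi_j$ take $O(n_j)$ words, and $n_j\lambda\le2\gamma kv$. Each copy of the fingerprints takes at most $nt+\gamma kv$ bits. By Claim~\ref{clm:lists}, the rest takes $O(nt)$ bits in expectation. The total is at most
\[
(n-k)v+C\gamma kv+O(nt),
\]
where $C$ does not depend on $\gamma$. Choosing $\gamma\le1/C$ gives $nv+O(nt)$. The same bound holds after the last flush, when the buffer takes $O(n)$ bits.

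By the same accounting, flush $j$ takes expected time $O(n_j+n/g+nt/\lambda)=O(n_j+n/g)$. Over all batches the terms $n/g$ add up to $O(n\lambda^{-0.23})=O(n_1)$, so they can be charged to the first batch.
\end{proof}

\section{Lower Bound for Incremental Retrieval}\label{sec:inc}

We give the data structure a free random tape, so that each operation is a function of its arguments, the memory, and the tape. All entropies, mutual informations, and conditional distributions below are implicitly conditioned on the tape. As in~\cite{KPX25}, the entropy of a memory state is at most the expected size $S$.\footnote{That is, states are self-delimiting. Enforcing this costs only $O(\log S)$ additional bits.} For a state $F$, we write $F(x)$ for its answer to $\texttt{Query}(x)$.

Fix an integer $1\le k\le n/2$, let $m=n-k$, and fix a set $J\subseteq[m]$ of size $k$. Consider the following random process.
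\begin{enumerate}
\item Fix disjoint parts $\U_1,\dots,\U_m$ of the universe, each of size $q=\lfloor U/n\rfloor\ge16$.
\item Independently for each $j\in[m]$, draw a uniform ordered pair $(a_j,b_j)$ of distinct keys from $\U_j$. Let $A=(a_1,\dots,a_m)$ and $B=(b_1,\dots,b_m)$.
\item \emph{First phase.} Insert $a_1,\dots,a_m$ with independent uniform values $Y$. Call the resulting state $F$.
\item \emph{Second phase.} Insert the keys $b_j$, $j\in J$, with independent uniform values $Z$. Call the resulting state $G$.
\end{enumerate}
We will also use two \emph{padded} variants. In these, the first phase goes on to insert $k$ more keys, either fixed or taken from $B$, with independent uniform values. The second phase gives the keys $b_j$, $j\in J$, the values $Z$ by other operations, again without touching $A$. Let $\sigma$ be the number of value bits that $F$ is short of being full. Thus $\sigma=kv$ in the process above, and $\sigma=0$ in the padded variants.

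Our first claim says that information about the keys must be paid for out of the redundancy.

\begin{claim}\label{clm:budget}
In all three processes, $I(F;A,B)\le R+\sigma$ and $I(G;B\mid F,A)\le R$.
\end{claim}
\begin{proof}
Given $(A,B)$, queries to $F$ reveal $nv-\sigma$ uniform bits that are independent of $(A,B)$. So $H(F\mid A,B)\ge nv-\sigma$, while $H(F)\le S$. This is the first bound.

The values $Y$ are a function of $(F,A)$, and also of $(G,A)$. Hence
\[
H(G\mid F,A)\le H(G\mid Y,A)=H(G\mid A)-H(Y\mid A)\le S-mv.
\]
The values $Z$ are a function of $(G,B)$ and are independent of $(F,A,B)$, so $H(G\mid F,A,B)\ge kv$. Subtracting gives the second bound.
\end{proof}

\subsection{The Cost of Insertions}\label{sec:insertions}

In this subsection we use the unpadded process. We reveal $A$ from left to right and $B$ from right to left. Let
\[
\alpha_j=I(F;a_j\mid A_{<j},B),\qquad \beta_j=I(G;b_j\mid F,A,B_{>j}).
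\]
By the chain rule and Claim~\ref{clm:budget},
\begin{equation}\label{eq:sums}
\sum_{j=1}^m\alpha_j=I(F;A\mid B)\le R+\sigma,\qquad\sum_{j=1}^m\beta_j=I(G;B\mid F,A)\le R.
\end{equation}
We will show that $\alpha_j$ and $\beta_j$ cannot both be small.

\begin{definition}
The \emph{plausible set} $P_j\subseteq\U_j$ is the support of the distribution of $a_j$ conditioned on $(F,A_{<j},B_{>j})$.
\end{definition}

\begin{claim}\label{clm:replay}
Every $x\in P_j\setminus\{b_j\}$ satisfies $G(x)=F(x)$.
\end{claim}
\begin{proof}
Some outcome of the process, with the same tape and with keys $(A',B')$, reaches the same state $F$ and has $a'_j=x$, $A'_{<j}=A_{<j}$, and $B'_{>j}=B_{>j}$. Then $A'$ avoids $B$:
\[
a'_i=a_i\ne b_i\ \ (i<j),\qquad a'_j=x\ne b_j,\qquad a'_i\ne b'_i=b_i\ \ (i>j).
\]
So the first phase of that outcome, followed by the actual second phase, is a legal sequence of operations. It passes through $F$, ends in $G$, and does not change the value of $x$ in between.
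\end{proof}

\begin{claim}\label{clm:tradeoff}
For every $j\in J$, we have $\beta_j\ge 2^{-\alpha_j}L/4-1/2$.
\end{claim}
\begin{proof}
Given $(A_{<j},B)$, the key $a_j$ is uniform over $q-1$ possibilities. Once $F$ is also given, $a_j$ is confined to $P_j$. By Jensen's inequality,
\[
\log(q-1)-\alpha_j=H(a_j\mid F,A_{<j},B)\le\E\log|P_j|\le\log\E|P_j|.
\]
Next, $(F,A,B_{>j})$ determines $P_j$ and leaves $b_j$ uniform on $\U_j\setminus\{a_j\}$, because the first phase does not use $B$. Therefore
\[
\Pr[b_j\in P_j]=\frac{\E|P_j|-1}{q-1}\ge2^{-\alpha_j}-\frac1{q-1}.
\]
Let $\mathcal E$ be the event that $b_j\in P_j$ and $G(b_j)\ne F(b_j)$. Since $G(b_j)$ is a uniform value independent of $(F,A,B)$, we have $\Pr[\mathcal E]\ge\Pr[b_j\in P_j]/2$.

By Claim~\ref{clm:replay}, the set $\{x\in P_j:G(x)\ne F(x)\}$ equals $\{b_j\}$ if $\mathcal E$ occurs and is empty otherwise. This set is a function of $(F,G,A,B_{>j})$, so
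\[
H(b_j\mid F,G,A,B_{>j})\le(1-\Pr[\mathcal E])\log(q-1).
\]
Thus $\beta_j\ge\Pr[\mathcal E]\log(q-1)$. The claim follows from $L/2\le\log(q-1)\le q-1$.
\end{proof}

It remains to choose $J$ and $k$. We do so in a form that can be reused for deletions.

\begin{claim}\label{clm:solve}
Let $u\ge1$ be such that $\sigma\le ku$ for every $k$, and suppose that $z=\log(L/u)\ge4$. Then $R\ge n(z-2\log z-8)$.
\end{claim}
\begin{proof}
The numbers $\alpha_j$ do not depend on $J$, so we may let $J$ index the $k$ smallest. By~\eqref{eq:sums}, their average is at most $(R+\sigma)/m$. Averaging Claim~\ref{clm:tradeoff} over $J$ and using convexity gives
\begin{equation}\label{eq:main}
\frac Rk+\frac12\ \ge\ \frac L4\cdot2^{-(R+\sigma)/m}.
\end{equation}
Write $R=rn$. We have $r\ge0$ by~\eqref{eq:sums}, and we may assume $r\le z$. Take $k=\lceil n/(uz)\rceil$. Since $uz\le L\le n$, we have $k\le2n/(uz)\le n/2$. Then $R/k\le uz^2$ and
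\[
\frac{R+\sigma}{m}\le\frac{r+2/z}{1-2/z}=r+\frac{2r+2}{z-2}\le r+5.
\]
So~\eqref{eq:main} gives $2uz^2\ge L2^{-r-7}$, which rearranges to $r\ge z-2\log z-8$.
\end{proof}

\subsection{The Cost of Updates}

For large $v$ we still need the bound $R=\Omega(n)$. It is known with better constants~\cite{KW24,HKLZ26}, and we take from that line of work the idea of asking which answers change under updates. With Claim~\ref{clm:budget} in hand, the proof is short.

\begin{claim}\label{clm:updates}
$R\ge n/30$.
\end{claim}
\begin{proof}
Let $k=\lfloor n/2\rfloor$ and $J=[k]$. Pad the first phase with the keys $b_j$, $j\in J$, and let the second phase \emph{update} their values to $Z$. We bound $I(F,G;A,B)$ from both sides.

Let $W$ be the list of unordered pairs $\{a_j,b_j\}$. Given $W$, the orders of the pairs are $m$ independent fair bits. For $j\in J$ we always have $F(a_j)=G(a_j)$, while $F(b_j)\ne G(b_j)$ with probability at least $1/2$. In that event $(W,F,G)$ reveals the order of pair $j$. As $W$ is a function of $(A,B)$,
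\[
I(F,G;A,B)\ge I(F,G;A,B\mid W)\ge k/2.
\]

On the other hand, $G$ is a function of $(F,B,Z)$, and $Z$ is independent of $(F,A,B)$. Hence
\[
I(G;A\mid F)\le I(B;A\mid F)\le I(F,B;A)=I(A;B)+I(F;A\mid B)\le I(A;B)+R,
\]
by Claim~\ref{clm:budget}. Using that claim twice more,
\[
I(F,G;A,B)=I(F;A,B)+I(G;A\mid F)+I(G;B\mid F,A)\le3R+I(A;B).
\]
Finally, $I(A;B)=m\log\frac q{q-1}\le2k\log\frac{16}{15}\le k/5$. So $R\ge k/10\ge n/30$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inc}]
Combine Claim~\ref{clm:updates} with Claim~\ref{clm:solve} for $u=v$.
\end{proof}

\section{Lower Bound for Dynamic Retrieval}

The value size enters~\eqref{eq:main} only through $\sigma$, the same unused space that the upper bound spends on fingerprints. Deletions let us take this space away.

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
Fix $k$ dummy keys outside $\U_1\cup\dots\cup\U_m$, which is possible because $mq+k\le U$. Pad the first phase with them. In the second phase, delete them and then insert the keys $b_j$, $j\in J$, with values $Z$. Claim~\ref{clm:budget} now holds with $\sigma=0$.

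Section~\ref{sec:insertions} used just two further facts about the operations. The first phase does not use $B$ or $J$. The second phase is legal after any first phase whose keys $A'$ avoid $B$, and it leaves the values of $A'$ unchanged. Both facts still hold, so Claim~\ref{clm:solve} applies with $u=1$ and $z=\log L$.
\end{proof}

\section{Open Questions}

\paragraph{The second-order term.}
Theorems~\ref{thm:upper} and~\ref{thm:inc} differ by $O(n\log s)$ bits when $s$ is large, and there is a similar gap between Remark~\ref{rem:delete} and Theorem~\ref{thm:dyn}. Can the optimal redundancy be determined to within $O(n)$ bits?

\paragraph{Worst-case insertions.}
The flushes in Theorem~\ref{thm:fast} make its insertion time amortized. Can an equally simple construction perform every insertion in constant time with high probability?

\end{document}
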